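\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\def\eps{\varepsilon}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}

\begin{document}

\title[The sign of pointwise Lyapunov exponents]{Topological conjugacy and the sign of pointwise Lyapunov exponents in one-dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Bruin and Luzzatto that topological conjugacy preserves the sign of upper pointwise Lyapunov exponents. For S-unimodal maps with generic combinatorics, only smooth conjugacies do so. The conjecture becomes true, for multimodal maps without neutral orbits and at every point, when derivatives are replaced by the growth of small intervals.
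\end{abstract}

\maketitle

\section{Statement of results}

Let $\A$ be the class of non-injective $C^1$ maps $f:I\to I$ of a compact interval such that $f(\partial I)\subset\partial I$, no periodic orbit is neutral, and the following holds. The critical set $\C$ is finite and disjoint from $\partial I$, the map is $C^3$ outside $\C$, and near each $c\in\C$ we have $|f(x)-f(c)|=|\varphi(x)|^\ell$ for a $C^3$ diffeomorphism $\varphi$ and a \emph{critical order} $\ell\ge2$. We write $X$ for the complement of the basins of the attracting periodic orbits. The map is \emph{S-unimodal} if it has one critical point and negative Schwarzian derivative. The upper and lower Lyapunov exponents of a point are
\[
\lambda_+(x)=\limsup_{n\to\infty}\frac1n\log|Df^n(x)|,\qquad
\lambda_-(x)=\liminf_{n\to\infty}\frac1n\log|Df^n(x)|,
\]
and $\lambda(x)$ is their common value when they agree. The exponent of an invariant probability measure is $\lambda(\mu)=\int\log|Df|\,d\mu$. A superscript indicates the map when necessary. A \emph{conjugacy} from $f$ to $g$ is a homeomorphism $h$ with $h\circ f=g\circ h$ that sends the critical set of $f$ onto that of $g$. The last requirement is automatic if all critical points are turning points.

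Bruin and Luzzatto \cite{BL} proved that conjugacies preserve the sign of $\lambda(\mu)$ for non-atomic ergodic measures. They showed by example that the sign of $\lambda_-(x)$ can change, and proposed that upper exponents behave better.

\begin{conjecture}[{\cite[Conjecture 1]{BL}}]
Unless the orbit of $x$ converges to a periodic orbit, $\lambda^f_+(x)$ and $\lambda^g_+(h(x))$ have the same sign.
\end{conjecture}

As they observed, this follows from \cite{NP,NS} for unimodal Collet--Eckmann maps. Our main result is that it is false in general. For generic combinatorics, the signs of the upper exponents even determine the map up to smooth conjugacy. Let $T_s(x)=s\min\{x,1-x\}$ be the tent map on $[0,1]$. The \emph{core} of a unimodal map is the interval between $f(c)$ and $f^2(c)$.

\begin{theorem}\label{rigid}
There is a residual set $\G\subset(\sqrt2,2)$ with the following property. Let $f,g\in\A$ be S-unimodal maps conjugate to $T_s$ with $s\in\G$, and let $h$ be the conjugacy from $f$ to $g$. Then exactly one of the following holds.
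\begin{enumerate}
\item The map $h$ is a $C^1$ diffeomorphism on the interior of the core.
\item There is a point $x$, whose orbit does not converge to a periodic orbit, such that one of $\lambda^f_+(x)$, $\lambda^g_+(h(x))$ is positive and the other is zero.
\end{enumerate}
\end{theorem}

In particular the conjecture fails for a pair of polynomials, and also for a quadratic map and a sine map; see the Example in Section~\ref{sec1}.

The point $x$ that we construct passes exponentially close to the critical point. For one of the two maps, the resulting loss of derivative hides an expansion that small intervals around $x$ still undergo. This suggests measuring expansion with intervals. Put
\[
b_n(x,\delta)=\sup\{|J| : J\subset I \text{ an interval},\ x\in J,\ |f^j(J)|<\delta\text{ for }0\le j\le n\},
\]
\[
\sigma_+(x)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{-\log b_n(x,\delta)}{n},\qquad
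\sigma_-(x)=\lim_{\delta\to0}\liminf_{n\to\infty}\frac{-\log b_n(x,\delta)}{n}.
\]
These rates of sensitivity to initial conditions are non-negative and vanish outside $X$. We will see that $\sigma_\pm\ge\lambda_\pm$. Both signs are topological invariants at every point, and uniformly so.

\begin{theorem}\label{inv}
Let $h$ be a conjugacy between $f,g\in\A$. For every $\eps>0$ there is $\eps'>0$ such that, for every $x\in I$,
\[
\sigma^f_+(x)>\eps\ \Rightarrow\ \sigma^g_+(h(x))\ge\eps',\qquad
\sigma^f_-(x)>\eps\ \Rightarrow\ \sigma^g_-(h(x))\ge\eps'.
\]
\end{theorem}

From this we recover a large part of the conjecture. Call $x$ \emph{slowly recurrent} if its orbit avoids $\C$ and $\frac1n\log\operatorname{dist}(f^n(x),\C)\to0$.

\begin{theorem}\label{point}
Let $h$ be a conjugacy between $f,g\in\A$.
\begin{itemize}
\item[(a)] If $x\in X$ and both $x$ and $h(x)$ are slowly recurrent, then $\lambda^f_+(x)$ and $\lambda^g_+(h(x))$ have the same sign.
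\item[(b)] For every $\eps>0$ there is $\eps'>0$ such that $\lambda^g_-(h(x))\ge\eps'$ whenever $\lambda^f(x)$ exists and exceeds $\eps$.
\item[(c)] If $\lambda^f(f(c))=0$ for all $c\in\C\cap X$, then for every $x$ we have $\lambda^f_+(x)>0$ if and only if $\lambda^g_+(h(x))>0$.
\item[(d)] The set $\{x:\lambda^f_+(x)>0\ge\lambda^g_+(h(x))\}$ has Hausdorff dimension zero.
\end{itemize}
\end{theorem}

By Birkhoff's theorem, part (b) gives a uniform version of the theorem of Bruin and Luzzatto for the class $\A$.

\begin{corollary}\label{meas}
For every sequence of ergodic probability measures $\mu_k$ on $X$, we have $\lambda^f(\mu_k)\to0$ if and only if $\lambda^g(h_*\mu_k)\to0$.
\end{corollary}

Here we use that these exponents are non-negative \cite{P}. The corollary also contains the topological invariance of the condition $\inf_\mu\lambda(\mu)>0$. That was proved in \cite{NP,NS} for S-unimodal maps and in \cite{RL} for topologically exact multimodal maps; see \cite{PRS} for rational maps. For results in the spirit of (a) about critical orbits, see \cite{LW,Li}.

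Theorem~\ref{inv} rests on counting times of bounded criticality, a method due to Przytycki and Rohde \cite{PR} and Nowicki and Przytycki \cite{NP}. Levin, Przytycki and Shen \cite[Theorem 1.5]{LPS} showed for polynomials that $\lambda_+(x)>0$ gives a positive upper density of such times; see \cite{GPR2} for interval maps. Proposition~\ref{good} adapts their argument from derivatives to intervals, and this is what turns the implication into an equivalence. The counting in Theorem~\ref{point}(d) is close to arguments in \cite{K,GPR1}. In Theorem~\ref{rigid}, the idea of playing two multipliers against each other comes from the example in \cite{BL}, and the last step, from equal multipliers to smoothness, follows \cite{SS,MM}. The new ingredient there is the use of periodic orbits of very small exponent to delay the recovery of the derivative.

\section{Proof of Theorem \ref{rigid}}\label{sec1}

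We begin with tools valid for every $f\in\A$. Write $x_j=f^j(x)$, $d(x)=\operatorname{dist}(x,\C)$ and $B(x,r)=(x-r,x+r)$. We extend $f$ to a slightly larger interval, adding no critical points or neutral orbits, so that all new points lie in basins of attracting periodic orbits. Then $X$ is the Julia set of the extended map.

For $x\in X$ and $\delta>0$, the \emph{chain} of $x$ at time $m$ is defined as follows: $W_m=B(x_m,\delta)$, and for $0\le j<m$ the interval $W_j$ is the component of $f^{-1}(W_{j+1})$ containing $x_j$. The time $m\ge1$ is \emph{$(N,\delta)$-good} for $x$ if at most $N$ of $W_0,\dots,W_{m-1}$ meet $\C$. This property persists when $\delta$ decreases, and it depends only on $f|_I$. By uniform continuity of $h^{-1}$, it is topological:
\begin{itemize}
\item[(T)] Given a conjugacy $h$ and $\delta>0$, there is $\delta'>0$ such that, for all $x$ and $N$, every $(N,\delta)$-good time for $x$ is $(N,\delta')$-good for $h(x)$. This also holds for a conjugacy to a tent map.
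\end{itemize}
We use three known facts. For the first see \cite[Chapters II and IV]{MS} and \cite{SV}; for the other two see \cite[Section 2]{RL} and \cite[Theorem C]{SV}.
\begin{itemize}
\item[(F1)] There are finitely many attracting periodic orbits. An interval on which no iterate has a critical point meets one of their basins.
\item[(F2)] The lengths of all intervals in all chains tend to zero uniformly as $\delta\to0$.
\item[(F3)] There are $r_0>0$ and $\xi\in(0,1)$ such that, if $f^n$ maps an interval $W$ diffeomorphically onto $B(y,r)$ with $y\in X$ and $r\le r_0$, then its distortion on $W\cap f^{-n}(B(y,\xi r))$ is at most $2$.
\end{itemize}
No critical point in the closed set $X$ is periodic. Hence for every $\nu>0$ there is $r>0$ such that
\begin{equation}\label{visits}
\#\{0\le j<n: d(x_j)<r\}\le \nu n+\#\C\qquad\text{for all }x\in X,\ n\ge1 .
\end{equation}

\begin{lemma}\label{slope}
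There is $\rho\in(0,1)$ such that $|f(U)|\ge\rho|U|\sup_U|Df|$ for every interval $U$. Moreover, for every $\eta>0$ there are $\kappa,C>0$ such that, if $x\in X$ and $U_j\ni x_j$ are intervals of length at most $\kappa$, then
\[
\prod_{j<n}\frac{|f(U_j)|}{|U_j|}\ge C^{-1}e^{-\eta n}\prod_{j<n}\sup_{U_j}|Df| .
\]
\end{lemma}

\begin{proof}
The first claim follows from $|Df(y)|\asymp|y-c|^{\ell-1}$ near a critical point $c$, and from compactness elsewhere. For the second, take $\nu$ with $\rho^\nu\ge e^{-\eta/2}$ and $r$ as in \eqref{visits}. When $d(x_j)<r$, use the first claim. When $d(x_j)\ge r$, the function $\log|Df|$ varies by at most $\eta/2$ on $U_j$, provided $\kappa$ is small.
\end{proof}

Taking $U_j=f^j(J)$ we obtain
\begin{equation}\label{upper}
b_n(x,\kappa)\le C\kappa\, e^{\eta n}\,|Df^n(x)|^{-1}\qquad(x\in X),
\end{equation}
and therefore $\sigma_\pm\ge\lambda_\pm$.

\begin{proposition}\label{good}
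For every $\eps>0$ there are $N$ and $\delta,\theta>0$ such that the following holds for each $\delta_1>0$ and all $n\ge n_0(\eps,\delta_1)$. Let $J$ be an interval with $|J|\le e^{-\eps n}$ and $|f^j(J)|\ge\delta_1$ for some $j\le n$. Then every $x\in J\cap X$ has at least $\theta n$ times in $[1,n]$ that are $(N,\delta)$-good.
\end{proposition}

\begin{proof}
Fix $A\ge1$ with $|Df|\le e^A\min\{1,d(\cdot)\}$. Take $\kappa,C$ from Lemma~\ref{slope} with $\eta=\eps/4$. By (F2), choose $\delta\le1/(2C)$ so that all chains consist of intervals of length at most $\kappa$. We may assume $\delta_1\le\delta$.

Put $J_j=f^j(J)$, and let $k+1$ be the first index with $|J_{k+1}|\ge\delta_1$. The numbers $a_j=\log(|J_{j+1}|/|J_j|)$ satisfy $a_j\le A$, and $\sum_{j<k}a_j\ge 3\eps n/4$ for large $n$. Thus the sums $S_m=\sum_{j<m}(a_j-\eps/2)$ grow by at most $A$ per step, and $S_k\ge\eps n/4$. So at least $\eps n/(4A)$ times $m\in[1,k]$ are \emph{records}, meaning that $S_m\ge S_j$ for all $j<m$.

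Consider the chain of $x$ at a record $m$. Since $|J_m|<\delta$, we have $W_j\supset J_j$, so $\sup_{W_j}|Df|\ge e^{a_j}$. Lemma~\ref{slope} gives
\[
|W_j|\le 2\delta C\,e^{\eps(m-j)/4}e^{-\eps(m-j)/2}\le e^{-\eps(m-j)/4}.
\]
If $W_j$ meets $\C$, then $e^{a_j}\le e^A|W_j|$, and hence $m-j\le 4(A-a_j)/\eps$. The number of pairs $j<m$ for which this happens is therefore at most
\[
\frac4\eps\sum_{j<k}(A-a_j)\le \frac{4An}{\eps}.
\]
If $N\ge32A^2/\eps^2$, at most $\eps n/(8A)$ records fail to be $(N,\delta)$-good. We can take $\theta=\eps/(8A)$.
\end{proof}

We now define $\G$. Let $s\in(\sqrt2,2)$, $c=1/2$ and $c_j=c_j(s)=T_s^j(c)$. By a \emph{cycle} we mean a periodic orbit other than $\{0\}$. All cycles lie in the core $K_s$, and their union is dense in it. Every interval has an image that covers $K_s$, so each point of $K_s$ has a dense set of preimages.

\begin{lemma}\label{generic}
For $s$ in a residual set $\G\subset(\sqrt2,2)$, the orbit of $c$ is infinite and the following hold.
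\begin{itemize}
\item[(G1)] For any cycles $P,Q$ there is a two-sided orbit $(w_i)_{i\in\mathbb Z}$ whose closure avoids $c$, which converges to $P$ as $i\to-\infty$ and lies in $Q$ for large $i$, with the following property. For infinitely many $m$ there is $n$ with $1\le n\le m^{1/3}$ and
\begin{equation}\label{follow}
|c_j-c|>s^{-m}\quad(1\le j\le n),\qquad |c_{n+j}-w_{j-m}|<\frac1m\quad(0\le j\le m^2).
\end{equation}
\item[(G2)] For every $k$ there is a cycle $Q_k$ that comes closer to $c$ than $2^{-k\,\#Q_k}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $c_j(s)$ is piecewise polynomial of degree $j$. So each equation $c_i(s)=c_j(s)$ with $i\ne j$ has finitely many solutions. We exclude them all from $\G$.

Suppose that $z$ has a finite orbit avoiding $c$. Solving the linear equations given by its itinerary defines a continuous function $z(s)$ of $s>1$. The point $z(s)$ keeps this itinerary on an open set of slopes, and at a boundary point of that set its orbit contains $c$.

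Let $\sqrt2<s_0<s_1<2$. At least $|K_{s_1}|s_1^l$ laps of $T_{s_1}^l$ meet the interior of $K_{s_1}$, whereas $T_{s_0}^l$ has only $s_0^{l+o(l)}$ laps \cite{MSz}. Hence some interval $Z\subset K_{s_1}$ has an initial itinerary that does not occur for $T_{s_0}$. It follows that:
\begin{itemize}
\item[$(*)$] If $z\in Z$ has a finite $T_{s_1}$-orbit avoiding $c$, then, as $s$ decreases from $s_1$, the orbit of $z(s)$ first runs into $c$ at some $s_*\in[s_0,s_1)$.
\end{itemize}
Take $z$ periodic and $s$ slightly larger than $s_*$. This shows that, for each $k$, the condition in (G2) holds on an open dense set.

For (G1), define a \emph{configuration} to consist of cycles $P,Q$ avoiding $c$, a point $p\in P$, and points $z^-<p<z^+$ such that the orbits of $z^\pm$ avoid $c$ and land in $Q$, and $c\notin T_s^i[z^-,z^+]$ for $0\le i<2\#P$. Pulling back along $P$ gives two-sided orbits $w^\pm$ with $w_0^\pm=z^\pm$ and
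\[
w^\pm_{-m}=p+s^{-m}(z^\pm-p)\qquad\text{when $2\#P$ divides $m\ge0$.}
\]
Up to continuation there are countably many configurations, and each exists on an open set $E$ of slopes. Let $E_k\subset E$ be the open set where \eqref{follow} holds for $w^+$ or $w^-$, some $m\ge k$ and some $1\le n\le m^{1/3}$.

We claim that $E_k$ is dense in $E$. Given $[s_0,s_1]\subset E$, take a preimage $z\in Z$ of $p$. Either its orbit contains $c$, or $(*)$ applies. In both cases $c_n(s_*)=p(s_*)$ for some $s_*\in[s_0,s_1]$ and $n\ge1$. Choose $s'$ so close to $s_*$ that the interval between them lies in $E$, and $c_1,\dots,c_n$ stay away from $c$ on it. By the first paragraph we can arrange $c_n(s')\ne p(s')$, say $c_n(s')>p(s')$. If $m$ is a large multiple of $2\#P$, then $c_n-w^+_{-m}$ is negative at $s_*$ and positive at $s'$. A zero between them belongs to $E_k$, which proves the claim.

Remove all the nowhere dense sets $E\setminus E_k$. When the orbit of $c$ is infinite, every pair of cycles belongs to a configuration. So (G1) holds for the remaining slopes.
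\end{proof}

From now on let $s\in\G$, and let $f,g$ be as in Theorem~\ref{rigid}. We identify corresponding points of $f$, $g$ and $T_s$. The letter $F$ stands for either $f$ or $g$. Let $\ell_F$ be its critical order and $\chi_F(P)>0$ its Lyapunov exponent on a cycle $P$.

\begin{lemma}\label{slow}
The cycles in {\rm(G2)} satisfy $\chi_F(Q_k)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\chi_F(Q_k)>\eps$ for infinitely many $k$. By \eqref{upper}, Proposition~\ref{good} and (T), the points of these cycles have infinitely many $(N,\delta')$-good times for $T_s$, with $N,\delta'$ independent of $k$. Put $n=\#Q_k$, and consider a chain for $T_s$ along $Q_k$ at a time $m\ge kn$. The interval $W_{m-i}$ contains all points of $[0,1]$ closer than $2^{-i}\delta'$ to the corresponding point of $Q_k$. For at least $\lfloor k/2\rfloor$ values $1\le i\le kn/2$, that point is within $2^{-kn}$ of $c$. For large $k$ all these intervals contain $c$, so $m$ is not good.
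\end{proof}

The next lemma provides the pieces of the orbit we are looking for. Each piece starts near $c$, follows $P$ and then $Q$, and ends at $c$.

\begin{lemma}\label{block}
Fix cycles $P,Q$ and $\tau>0$. For infinitely many $m$ there is a point $y_m$ whose orbit first hits $c$ at a time $t=(1+\tau)m+o(m)$, such that $y_m\to c$ and, for both $F=f$ and $F=g$,
\[
\log|DF^j(y_m)|=\Phi_F(j)-\Bigl(1-\frac1{\ell_F}\Bigr)\Phi_F(t)+o(m)
\]
uniformly in $1\le j\le t$. Here $\Phi_F(j)=\chi_F(P)\min\{j,m\}+\chi_F(Q)\max\{j-m,0\}$.
\end{lemma}

\begin{proof}
We first work in the coordinate of the tent map. Take $(w_i)$, a large $m$, and $n$ from (G1). Choose $r>0$ such that $(w_i)$ stays at distance more than $3r$ from $\{0,c,1\}$. On each side of each $q\in Q$, fix a preimage $z$ of $c$ with $r/2<|z-q|<r$.

Put $u=n+m+\lfloor\tau m\rfloor$. Then $T_s^u$ is affine on $[c,c+2rs^{-u}]$. Indeed, inductively the $j$-th image of this interval has endpoint $c_j$ and length $2rs^{j-u}$, so by \eqref{follow} it misses $c$ for $1\le j<u$. Since $c_u$ is within $1/m$ of $Q$, the $u$-th image contains one of the finitely many points $z$. Let $y_m$ be its preimage. Then $y_m\to c$, and $y_m$ first hits $c$ at a time $t=u+O(1)$. Let $Y_j$ be the $j$-th image of $[c,y_m]$.

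For $n\le j<u$, the interval $Y_j$ lies within $1/m+2rs^{j-u}$ of $w_{j-n-m}$. This distance is at most $2/m$ for all but $O(\log m)$ indices. All these intervals lie in a fixed compact set avoiding $c$, on which $\log|DF|$ is uniformly continuous. Since $n=o(m)$, we get
\begin{equation}\label{sum}
\sum_{i=n}^{j-1}\log|DF(\zeta_i)|=\Phi_F(j)+o(m),
\end{equation}
uniformly in $n\le j\le u$ and in the choice of $\zeta_i\in Y_i$.

Now measure lengths in the coordinate of $F$. As $|Y_u|$ is bounded below, \eqref{sum} shows that $|Y_n|$ is exponentially small in $m$. To treat the first $n$ steps, we recall from \cite{P} that $d(c_j)\ge e^{-Cj}$ for a constant $C$. Otherwise $|DF^j|\le1/2$ on the closed ball of radius $2d(c_j)$ about $c$, so $F^j$ contracts this ball into itself and $F$ has an attracting periodic orbit.

By Lemma~\ref{slope}, $|Y_{j+1}|\ge\rho|DF(c_j)||Y_j|$. Thus $|Y_j|\le e^{O(n^2)}|Y_n|$ for $1\le j\le n$. Since $n^2=o(m)$, it follows that $|Y_j|\le d(c_j)/2$, and so $\log|DF|=O(n)$ on $Y_j$. Consequently \eqref{sum} also holds with the sum starting at $i=1$, for all $1\le j\le u$. In particular $\log|Y_1|=-\Phi_F(t)+o(m)$. Finally $|DF(y_m)|\asymp|Y_1|^{1-1/\ell_F}$, and the steps from $u$ to $t$ contribute $O(1)$.
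\end{proof}

\begin{proposition}\label{ratio}
If alternative {\rm(2)} of Theorem~\ref{rigid} fails, then $\chi_f(P)/\chi_g(P)$ is the same for all cycles $P$, and $\ell_f=\ell_g$.
\end{proposition}

\begin{proof}
Fix a cycle $P$ and put
\[
\tau_{F,k}=\frac{\chi_F(P)}{(\ell_F-1)\chi_F(Q_k)} .
\]
We will show that $\tau_{f,k}/\tau_{g,k}\to1$. This says that
\[
\frac{\chi_f(P)}{\chi_g(P)}=\frac{\ell_f-1}{\ell_g-1}\,\lim_{k\to\infty}\frac{\chi_f(Q_k)}{\chi_g(Q_k)} .
\]
The right side does not depend on $P$. Applying this to the cycles $Q_k$ themselves then gives $\ell_f=\ell_g$.

Suppose the ratio does not tend to $1$. After passing to a subsequence and possibly exchanging $f$ and $g$, we have $\tau_{f,k}\ge\beta^2\tau_{g,k}$ for some $\beta>1$ and all $k$. Apply Lemma~\ref{block} to $P$, $Q_k$ and $\tau=\tau_{f,k}/\beta$. At $j=m$ it gives
\[
\log|DF^m(y_m)|=\frac{m\chi_F(P)}{\ell_F}\Bigl(1-\frac{\tau}{\tau_{F,k}}\Bigr)+o(m).
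\]
The bracket equals $1-1/\beta>0$ for $f$, and is at most $1-\beta<0$ for $g$. The function $\Phi_g$ is increasing, with slope $\chi_g(Q_k)$ beyond $m$. Hence, for large $m$,
\begin{equation}\label{three}
\begin{gathered}
\log|Df^m(y_m)|\ge\gamma m,\qquad \log|Dg^t(y_m)|\ge0,\\
\log|Dg^j(y_m)|\le\chi_g(Q_k)\,j\quad\text{for }0\le j\le t.
\end{gathered}
\end{equation}
The essential point is that $\gamma=\chi_f(P)(1-1/\beta)/(2\ell_f)$ does not depend on $k$.

We join these pieces. We construct nested closed intervals $U_k$ and times $n_k$ such that $f^{n_k}$ maps $U_k$ diffeomorphically onto a neighbourhood of $c$. Start with $U_0=I$ and $n_0=0$. At step $k$, choose $y_m$ satisfying \eqref{three} in the interior of $f^{n_{k-1}}(U_{k-1})$, with $m=m_k$ so large that
\[
n_{k-1}+\max_{U_{k-1}}\bigl|\log|Df^{n_{k-1}}|\bigr|\le m_k/k .
\]
Let $t_k$ be the time at which $y_m$ hits $c$, and put $n_k=n_{k-1}+t_k$. Let $U_k\subset U_{k-1}$ be a closed neighbourhood of the preimage of $y_m$, so small that \eqref{three} holds up to an error of $1$ at all points of $f^{n_{k-1}}(U_k)$.

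Take $x\in\bigcap_kU_k$. The times $n_{k-1}+m_k$ show that $\lambda^f_+(x)\ge\gamma$. For $n_{k-1}\le n\le n_k$, Lemma~\ref{slow} gives
\[
\log|Dg^n(x)|\le\sum_{i<k}\chi_g(Q_i)\,t_i+\chi_g(Q_k)(n-n_{k-1})+k=o(n).
\]
Also $\log|Dg^{n_k}(x)|\ge-k$, and $k=o(n_k)$. Therefore $\lambda^g_+(x)=0$. All periodic orbits are repelling, so an orbit converging to one of them lands on it and has non-zero exponent. Thus $x$ satisfies (2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that (2) fails, and let $R$ be the common value of $\chi_f/\chi_g$. By (G1), $\omega(c)$ contains all cycles, so it is the whole core. We use the following theorem of Martens \cite[Section 4, Proposition 4.3]{M}. Let $f$ be a non-renormalizable S-unimodal map without periodic attractors, such that $c$ is recurrent and $\omega(c)$ is not minimal. Then there are open intervals $U\Subset V$ around $c$ such that almost every point lies in arbitrarily small intervals $J\subset J'$ for which some iterate $f^n$ maps $J'$ monotonically onto $V$ and $J$ onto $U$.

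Choose such a point $x\in U$ at which the monotone function $h$ has a finite derivative. When $J$ is small, $\overline J\subset U$ contains a fixed point of $f^n$. By the Koebe principle \cite[Section IV.1]{MS}, its multiplier is comparable in absolute value to $1/|J|$ for $f$, and to $1/|h(J)|$ for $g$. So $|h(J)|\asymp|J|^{1/R}$. Since $Dh(x)$ is finite, $R\le1$. Exchanging $f$ and $g$ gives $R=1$, and then $Dh(x)\ne0$.

Let $\alpha_J,\beta_J$ be the affine maps from $[0,1]$ onto $\overline J$ and $h(\overline J)$, oriented so that $\beta_J^{-1}\circ h\circ\alpha_J$ is increasing. This composition tends uniformly to the identity as $|J|\to0$. By the Koebe principle, along a subsequence $f^n\circ\alpha_J$ and $g^n\circ\beta_J$ converge to $C^1$ diffeomorphisms $\varphi$ and $\psi$. Hence $h=\psi\circ\varphi^{-1}$ on $U$.

Some image $f^k(U)$ covers the core. For $y$ in the interior of the core, the function $f^k-y$ changes sign at a point of $U$. That point is not a turning point of $f^k$, so it is not a critical point of $f^k$ or, under our identification, of $g^k$. Using the inverse branch at that point, $h=g^k\circ h\circ f^{-k}$ is a $C^1$ diffeomorphism near $y$. This proves (1).

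Conversely, assume (1). Both $c$ and $c_3$ are interior to the core, so comparing $f^3$ and $g^3$ near $c$ gives $\ell_f=\ell_g$. The identity $Dh\circ f\cdot Df=Dg\circ h\cdot Dh$ then shows that $\log|Dh|$ is bounded near the endpoints $c_1$ and $c_2$, and hence on the whole interior of the core. Every orbit that avoids $c$ and $\partial I$ eventually stays there, so it has the same upper exponent for $f$ and $g$. For the other orbits, the two exponents are both $-\infty$ or both positive. Thus (2) fails.
\end{proof}

\subsection*{Example}
The families
\[
4ax(1-x),\qquad a\bigl(1-(2x-1)^4\bigr),\qquad a\sin(\pi x),\qquad 0<a\le1,
\]
are full and have negative Schwarzian derivative. For $s\in\G$, the kneading sequence of $T_s$ is not eventually periodic. So each family contains a map conjugate to $T_s$ with all periodic orbits repelling \cite[Chapter II]{MS}. By Proposition~\ref{ratio}, the quadratic and the quartic map violate the conjecture for every $s\in\G$.

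Different critical orders are not needed. At $a=1$, the interior fixed points of the quadratic and sine maps have multipliers $-2$ and approximately $-2.1$. Since $a\to1$ as $s\to2$, the multipliers still differ for $s\in\G$ near $2$. Then (1) fails, so (2) holds.

\section{Proof of Theorem \ref{inv}}

We return to an arbitrary $f\in\A$ and prove a converse to Proposition~\ref{good}, by the telescoping argument of \cite{PR,NP}.

\begin{lemma}\label{tele}
For every $N$ and every sufficiently small $\delta>0$ there are $C,\gamma>0$ with the following property. If $m$ is the $k$-th $(N,\delta)$-good time of $x\in X$, then the chain at time $m$ satisfies $|W_0|\le Ce^{-\gamma k}$. In particular $b_n(x,\delta)\le Ce^{-\gamma k}$ for all $n\ge m$.
\end{lemma}

\begin{proof}
Take $\delta$ smaller than the distance from $X$ to the attracting periodic orbits. By (F2) we may also assume that the intervals of all chains are shorter than $r_0$, stay away from the boundary of the extended domain, and contain at most one critical point each. Then $f(\partial W_j)\subset\partial W_{j+1}$.

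\emph{Distortion.} Let $m$ be a good time, and let $(V_j)$ be the chain at time $m$ with $\delta$ replaced by $\eta\delta$. Put $r_j=\operatorname{dist}(x_j,\partial W_j)$ and $R_j=\sup_{y\in V_j}|y-x_j|$. We claim that $R_0\le r_0/2$ if $\eta=\eta(N)$ is small.

If $W_i,\dots,W_{j-1}$ miss $\C$, then $f^{j-i}:W_i\to W_j$ is a diffeomorphism. Provided $R_j\le\xi r_j$, (F3) gives
\[
R_i/r_i\le(4/\xi)\,R_j/r_j .
\]
Suppose instead that $W_j$ contains a critical point $c$ of order $\ell$. By Lemma~\ref{slope}, a subinterval of length $v$ with endpoint $x_j$ has an image of length comparable to $G(v)=v(v+|x_j-c|)^{\ell-1}$. So $G(R_j)/G(r_j)\le C'R_{j+1}/r_{j+1}$ for a constant $C'$. If the right side is less than $1$, then $R_j<r_j$ and
\[
(R_j/r_j)^\ell\le C'R_{j+1}/r_{j+1}.
\]
We start from $R_m/r_m=\eta$ and apply at most $2N+1$ such estimates. This proves the claim, and shows that $|V_0|\le|W_0|/2$.

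\emph{Shrinking.} There is $m_0$ such that $|W_0|<\eta\delta$ for the chain of any point of $X$ at any good time $m\ge m_0$. Otherwise, for arbitrarily large $m$, some $W_0$ contains an interval of length $2^{-N}\eta\delta$ on which $f^m$ has no critical point. Infinitely many of these contain a common interval $Y$. No iterate has a critical point in $Y$, and infinitely many images of $Y$ lie within $\delta$ of $X$. This contradicts (F1).

Now let $m<m'$ be good times for $x$ with $m'-m\ge m_0$. Since $m'-m$ is good for $x_m$, the chain $(W_j')$ at time $m'$ satisfies $W'_m\subset B(x_m,\eta\delta)$. Hence $W_0'\subset V_0$ and $|W_0'|\le|W_0|/2$. Applying this to every $m_0$-th good time proves the estimate. The last statement holds because an interval $J\ni x$ with $|f^m(J)|<\delta$ lies in $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Apply Proposition~\ref{good} to $f$, then (T), and then Lemma~\ref{tele} to $g$. We obtain:
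\begin{itemize}
\item[$(**)$] For every $\eps>0$ there are $\delta',\eps'>0$ such that the following holds for each $\delta_1>0$ and all $n\ge n_1(\eps,\delta_1)$. If $|J|\le e^{-\eps n}$ and $|f^j(J)|\ge\delta_1$ for some $j\le n$, then $b^g_n(h(x),\delta')\le e^{-\eps'n}$ for all $x\in J\cap X$.
\end{itemize}
If $\sigma^f_+(x)>\eps$, then $x\in X$, and for some $\delta_1$ we have $b^f_n(x,\delta_1)<e^{-\eps n}$ for infinitely many $n$. For these $n$, $(**)$ applies to any interval $J\subset I$ of length $e^{-\eps n}$ containing $x$. So $\sigma^g_+(h(x))\ge\eps'$. If $\sigma^f_-(x)>\eps$, the same argument applies to all large $n$.
\end{proof}

The proof gives a topological description of both signs. For $x\in X$, we have $\sigma_+(x)>0$ if and only if the $(N,\delta)$-good times have positive upper density for some $N$ and $\delta$. The same holds for $\sigma_-$ and lower density.

\section{Pointwise Lyapunov exponents}

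To return from intervals to derivatives we use a standard distortion estimate.

\begin{lemma}\label{linear}
There is $\rho_1\in(0,1/4]$ such that, if $x\in J$ and $|J|\sum_{j<n}|Df^j(x)|/d(x_j)\le\rho_1$, then $0<|Df^j|\le2|Df^j(x)|$ on $J$ for all $j\le n$.
\end{lemma}

\begin{proof}
We have $|D\log|Df|(y)|\le C/d(y)$ for a constant $C$. Suppose the conclusion holds up to some $j<n$. For $i\le j$ we then have $|f^i(J)|\le2|Df^i(x)||J|\le d(x_i)/2$. So $\log|Df|$ varies by at most $4C|J||Df^i(x)|/d(x_i)$ on $f^i(J)$. These terms add up to at most $4C\rho_1$, which we may take below $\log2$. This gives the conclusion for $j+1$.
\end{proof}

In particular, suppose that $d(x_j)\ge d>0$ for $j<n$, and put $D=\max_{0\le j\le n}|Df^j(x)|$. If $J\ni x$ has length at most $\rho_1d/(nD)$, then its first $n$ images have length at most $d/n$. Hence
\begin{equation}\label{lower}
b_n(x,\delta)\ge\frac{\rho_1d}{nD}\qquad\text{for }n>|I|/\delta .
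\end{equation}

\begin{proof}[Proof of Theorem \ref{point}]
(a) By Theorem~\ref{inv}, it suffices to show that $\lambda_+(x)=\sigma_+(x)$ for slowly recurrent $x\in X$. From \eqref{upper} and \eqref{lower} we get $\lambda_+(x)\le\sigma_+(x)\le\max\{\lambda_+(x),0\}$. If $\lambda_+(x)<0$, the series in Lemma~\ref{linear} converges. Then $x$ lies in an interval on which no iterate has a critical point and whose images shrink to zero length. By (F1), this contradicts $x\in X$.

\medskip
(b) Suppose $\lambda^f(x)>\eps$, and put $y=h(x)$. Then $x\in X$ and $\log|Df(x_n)|=o(n)$, so $x$ is slowly recurrent. Fix $\eta>0$ and write $k=\lceil\eta n\rceil$. For large $n$ we have $|Df^k(x_n)|\ge e^{\eps k}$. By \eqref{upper} there is $\kappa=\kappa(\eps)$ such that, for large $n$,
\begin{equation}\label{window}
b^f_k(x_n,\kappa)<e^{-\eps k/2}<d(x_n).
\end{equation}
Thus the interval from $x_n$ to any critical point reaches length $\kappa$ within $k$ steps. Its image under $h$ reaches a definite length in the same time. So $d(y_n)\ge\mathrm{const}\cdot L^{-k}$, where $L=\max\{2,\sup|Dg|\}$. As $\eta$ is arbitrary, $y$ is slowly recurrent.

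By \eqref{window} and $(**)$, $b_k^g(y_n,\delta')\le e^{-\eps'k}$, where $\delta',\eps'$ depend only on $\eps$. Comparing with \eqref{lower}, we find for each large $n$ an index $j(n)\in[1,k]$ such that
\[
|Dg^{j(n)}(y_n)|\ge e^{\eps'k/2}\ge e^{\eps'j(n)/2}.
\]
Start from a large $n_0$ and put $n_{i+1}=n_i+j(n_i)$. Then $\log|Dg^{n_i}(y)|\ge\eps'n_i/2-O(1)$. For $n_i\le n\le n_{i+1}$ we have $|Dg^n(y)|\ge L^{-\lceil\eta n\rceil}|Dg^{n_{i+1}}(y)|$. Letting $\eta\to0$, we conclude that $\lambda^g_-(y)\ge\eps'/2$.

\medskip
(c) We claim that both maps have the following property. For all $\delta,\eta>0$ and all large $n$, an interval of length at most $e^{-\eta n}$ that meets $\C\cap X$ has its first $n$ images shorter than $\delta$. For $f$ this follows from Lemma~\ref{linear} at the critical values in $X$, which are slowly recurrent and have exponent zero. If it failed for $g$, then $(**)$ applied to $h^{-1}$ would give $\sigma^f_+(c)>0$ for some $c\in\C\cap X$, contrary to the property for $f$.

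For a map with this property, let $x\in X$ satisfy $\lambda_+(x)\le0$. Take $n$ large, $d=e^{-\eta n}/2$ and $D=\max_{j\le n}|Df^j(x)|=e^{o(n)}$. Let $k$ be the first time with $d(x_k)<d$, or $k=n$ if there is no such time before $n$. By Lemma~\ref{linear}, an interval $J\ni x$ of length $\rho_1d/(nD)$ has images of length at most $d$ up to time $k$. If $k<n$, its $k$-th image lies in an interval of length $2d$ meeting $\C\cap X$. So $b_n(x,\delta)\ge e^{-\eta n-o(n)}$, and $\sigma_+(x)=0$. Hence $\lambda_+>0$ is equivalent to $\sigma_+>0$ for both maps, and Theorem~\ref{inv} applies.

\medskip
(d) Let $E\subset X$ be the set in question. For $x\in E$ and every $\delta>0$, the $(0,\delta)$-good times have density zero. Otherwise, by (T), the $(0,\delta')$-good times of $h(x)$ have positive upper density for some small $\delta'$. At the $k$-th such time $m$, (F3) and Lemma~\ref{tele} give
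\[
|Dg^m(h(x))|\ge\xi\delta'/|W_0|\ge\mathrm{const}\cdot e^{\gamma k},
\]
so $\lambda^g_+(h(x))>0$.

It suffices to treat $E_\eps=\{x\in E:\lambda^f_+(x)>2\eps\}$ for fixed $\eps>0$. Take $\kappa$ as in \eqref{upper} with $\eta=\eps$. Divide $I$ into finitely many \emph{cells}, intervals of length less than $\kappa$ on which $f$ is monotone. Given $\nu>0$, take $r<\kappa/2$ as in \eqref{visits}. Then take $\delta$ so that all chains consist of intervals shorter than $r$.

We assign to $x\in X$ a \emph{code of length $n$}, working backwards from $m=n$. If $m$ is $(0,\delta)$-good, put $j=m-1$. If not, let $j<m$ be the largest index for which the interval $W_j$ of the chain at time $m$ contains a critical point $c$, and record $c$. In both cases record $j$ and the cell of $x_j$. Replace $m$ by $j$, and repeat until $j=0$.

For an unrecorded time $i$ with $j<i<m$, the points $x_i$ and $f^{i-j}(c)$ lie in $W_i$, which misses $\C$ and is shorter than $r$. Hence, if $x$ and $x'$ have the same code, then for all $i<n$ we have $|x_i-x_i'|<\kappa$ and $f$ is monotone between $x_i$ and $x_i'$. This gives $|x-x'|\le b_{n-1}(x,\kappa)$.

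For $x\in E_\eps$ and large $n$, at most $2\nu n$ times are recorded, by \eqref{visits} and the density statement above. By Stirling's formula there are at most $e^{\alpha n}$ such codes, where $\alpha\to0$ as $\nu\to0$. By \eqref{upper}, for infinitely many $n$ the set of points with the same code as $x$ has diameter at most $e^{-\eps n}$. So there are families of at most $e^{\alpha n}$ sets of diameter at most $e^{-\eps n}$ such that each point of $E_\eps$ is covered for infinitely many $n$. Therefore $\dim_HE_\eps\le\alpha/\eps$, and letting $\nu\to0$ finishes the proof.
\end{proof}

\end{document}
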